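# Scalar products in the open XYZ chain without a boundary constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kitanine, Maillet, Niccoli and Terras expressed the scalar product of two separate states of the open XXX chain as a determinant labelled by the roots of the states. For the open XYZ chain, such a formula was known only under a constraint on the boundary fields. We remove the constraint and allow arbitrary numbers of roots. We describe the whole spectrum by a T–Q equation with a single even Q-function, and prove Slavnov and Gaudin formulas with explicit prefactors. For generic couplings we also prove that the homogeneous chain has simple spectrum, that the Bethe equations are complete, and that the states and formulas have a homogeneous limit.

## 1. Introduction

The main theorem of [1] concerns the open XXX chain with general boundary fields. It writes the scalar product of two arbitrary separate states as a determinant whose rows are labelled by their roots, in a form where the inhomogeneities can be set to zero. Under a boundary constraint, and with one state on shell, this becomes a Slavnov determinant.

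To my knowledge, the best later results are the following.

* **XXZ.** The off-shell theorem was extended to the open XXZ chain in [2]. Belliard, Pimenta and Slavnov [3] obtained a Slavnov formula without constraint, up to a state-dependent factor that they left uncomputed.
* **XYZ.** Separation of variables (SoV) is available for general boundary fields [9, 4]. Niccoli and Terras [4] obtained a generalised Slavnov determinant under the constraint $\sum\pm\alpha_\ell^\pm=(N-2M-1)\eta$, for states whose number $M$ of roots is compatible with it. This covers part of the spectrum on a hypersurface of couplings. The constraint is still imposed in [5].
* **Spectrum.** The inhomogeneous T–Q equation proposed for the open XYZ chain in [6] uses a pair of non-even Q-functions. For XXZ, completeness was proved for generic inhomogeneities in [7]. For the homogeneous chain, the recent paper [8] treats completeness and simplicity of the spectrum as unproved assumptions, even in the XXZ case.

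We prove four results for the open XYZ chain, with no constraint relating the boundary fields.

1. A root-labelled determinant for the scalar product of any two separate states (Theorem 1).
2. A T–Q equation with one even Q-function, valid for every eigenvalue (Theorem 2).
3. Slavnov and Gaudin formulas with all factors explicit (Theorem 3).
4. Completeness, simplicity of the spectrum and existence of the states in the homogeneous chain, for generic couplings (Theorem 4).

The new idea is to insert one extra theta factor $[x+\mu]$ into the wave function. It restores the quasi-periodicity that the constraint used to provide. It also creates a pole in the Baxter equation, which an inhomogeneous term cancels.

Several tools are borrowed. Lemma 1 is the elliptic form of a step in [1]. Multiplying by an auxiliary matrix and summing residues is the method of [10, 4]. The interpolation argument in §5 follows [7]. For entire $G$, Proposition 1 is closely related to known $BC$-type transformations [12], and I claim no novelty for that case.

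## 2. Setting

### 2.1 Theta functions

Fix $\omega$ with $\operatorname{Im}\omega>0$. Put
$$\Lambda=\pi\mathbb Z+\pi\omega\mathbb Z,\qquad [x]=\theta_1(x|\omega)/\theta_1'(0|\omega),\qquad [x\pm y]=[x+y][x-y].$$
A meromorphic function $f$ has *type* $(n,b)$ if
$$f(x+\pi)=f(x),\qquad f(x+\pi\omega)=e^{-2\mathrm ib}\,(e^{-2\mathrm ix-\mathrm i\pi\omega})^{2n}f(x).$$
Types add under multiplication. The product $\prod_{j=1}^{2n}[x+b_j]$ has type $(n,\sum b_j)$, and $[2x+y]$ has type $(2,2y)$. A function of type $(0,0)$ is elliptic, so its residues modulo $\Lambda$ sum to zero.

Let $\Theta_n$ be the space of even entire functions of type $(n,0)$. There is a basis $u,v$ of $\Theta_1$ with $[x\pm y]=u(x)v(y)-v(x)u(y)$, and $\Theta_n$ is the space of binary forms of degree $n$ in $u,v$. With the basis $e_j=u^{j-1}v^{n-j}$ of $\Theta_{n-1}$,
$$V(\mathbf x):=\prod_{j<k}[x_k\pm x_j]=\det[e_j(x_k)]\qquad(\mathbf x\in\mathbb C^n).$$
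For $Z(\lambda)=\prod_{k=1}^n[\lambda\pm z_k]$, write $Z_k=Z/[\lambda\pm z_k]$. Put $\varsigma_n=(-1)^{n(n-1)/2}$. Then
$$\prod_kZ_k(z_k)=\varsigma_nV(\mathbf z)^2,\qquad \det[Z_k(x_j)]=\varsigma_nV(\mathbf z)V(\mathbf x).\tag{1}$$
We use the three-term identity in the form
$$\frac{[x\pm z]}{[x\pm z']}-\frac{[y\pm z]}{[y\pm z']}=\frac{[x\pm y][z\pm z']}{[x\pm z'][y\pm z']}.\tag{2}$$
For $\kappa=\frac\pi2,\frac{\pi\omega}2,\frac{\pi+\pi\omega}2$, put $\delta_\kappa=0,1,1$ respectively. Then
$$[y+\kappa]=-e^{-2\mathrm i\delta_\kappa y}[y-\kappa],\qquad Q(\kappa-y)=e^{4\mathrm in\delta_\kappa y}Q(\kappa+y)\quad(Q\in\Theta_n).\tag{3}$$
Sums over $\epsilon$ always run over $\pm1$.

### 2.2 The chain and the quoted facts

Let $N\ge1$ and $h=\eta/2$. With the eight-vertex matrix $\mathsf R$ and the reflection matrix $\mathsf K$ of [4, §2], the transfer matrix is
$$\mathcal T(\lambda)=\theta_1'(0)^{-2N}\operatorname{tr}_0\Big(\mathsf K(\lambda+h;\alpha^+)\prod_{n=1}^{N}\mathsf R_{0n}(\lambda-\xi_n-h)\;\mathsf K(\lambda-h;\alpha^-)\prod_{n=N}^{1}\mathsf R_{0n}(\lambda+\xi_n-h)\Big).$$
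The six boundary parameters $\alpha^\pm_{1,2,3}\notin\Lambda$ are free. At $\boldsymbol\xi=0$, $\mathcal T$ generates the Hamiltonian
$$H=\sum_{b=x,y,z}\Big(\sum_{n=1}^{N-1}J_b\,\sigma_n^b\sigma_{n+1}^b+f_+^b\sigma_1^b+f_-^b\sigma_N^b\Big).$$
Here, for $b=x,y,z$ we take $r=4,3,2$ and $\chi=1,-\mathrm i,1$ respectively, and
$$J_b=\frac{\theta_r(\eta)}{\theta_r(0)},\qquad f_\pm^b=\chi\,\frac{\theta_1(\eta)}{\theta_r(0)}\prod_{\ell=1}^3\frac{\theta_r(\alpha^\pm_\ell)}{\theta_1(\alpha^\pm_\ell)}.$$
An *eigenvalue* is a function $t$ such that $\mathcal T(\lambda)\Psi=t(\lambda)\Psi$ for all $\lambda$, for some $\Psi\neq0$.

Let $a_1,\dots,a_6$ be the six parameters $\alpha^\pm_\ell$ with an **odd** number of signs reversed. Define
$$a(x)=\prod_{j=1}^6\frac{[a_j+x]}{[a_j]},\qquad D(x)=\prod_{n=1}^N[x\pm\xi_n],\qquad \Delta(\lambda)=D(\lambda+h)D(\lambda-h),$$
$$E(\lambda)=[2\lambda\pm\eta]\,\Delta(\lambda)\in\Theta_{2N+4},\qquad \mathsf A(\lambda)=\frac{[2\lambda+\eta]}{[2\lambda]}\,a(\lambda-h)D(\lambda+h).$$
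For $\mathbf x\in\mathbb C^n$ and a function $f$, set
$$\mathcal A_{\mathbf x}[f]=\frac1{V(\mathbf x)}\det\Big[\sum_\epsilon\frac{f(\epsilon x_k)}{[2\epsilon x_k]}e_j(\epsilon x_k+h)\Big]
=\sum_{\boldsymbol\epsilon\in\{\pm1\}^n}\frac{V(\boldsymbol\epsilon\mathbf x+h)}{V(\mathbf x)}\prod_k\frac{f(\epsilon_kx_k)}{[2\epsilon_kx_k]}.\tag{4}$$

We quote two facts from [4, §3], and nothing else about the model.

**(F1)** The operators $\mathcal T(\lambda)$ commute, and their entries lie in $\Theta_{N+3}$. At four points they are scalar:
$$\mathcal T(h)=\mathsf A(h),\qquad \mathcal T(h+\kappa)=-e^{\mathrm i\delta_\kappa(\sum a_j+(N-1)\eta)}\,\mathsf A(h+\kappa).\tag{5}$$
These are the values in [4, Proposition 3.1], rewritten with the half-period shift formulas. With the $\alpha$'s in place of the $a$'s, the sign in (5) is $+$. By (3), each sign reversal changes it.

**(F2)** Suppose that no positive multiple of $\eta$ lies in $\Lambda$ and that the boundary fields are not both zero. Then the following holds for almost all $\boldsymbol\xi$.

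* There are $2^N$ distinct eigenvalues. They are exactly the $t\in\Theta_{N+3}$ that take the values (5) and satisfy
$$t(h+\xi_n)\,t(h-\xi_n)=\mathsf A(h+\xi_n)\,\mathsf A(h-\xi_n)\qquad(1\le n\le N).\tag{6}$$
* There are bases $|\boldsymbol\epsilon\rangle$ and $\langle\boldsymbol\epsilon|$ in which the *separate states*
$$|\psi\rangle=\sum_{\boldsymbol\epsilon}\prod_n\psi(\epsilon_n\xi_n)\,|\boldsymbol\epsilon\rangle,\qquad \langle\phi|=\sum_{\boldsymbol\epsilon}\prod_n\phi(\epsilon_n\xi_n)\,\langle\boldsymbol\epsilon|$$
have the scalar product
$$\langle\phi|\psi\rangle=\mathcal A_{\boldsymbol\xi}[a\phi\psi].\tag{7}$$
* The states $|\psi\rangle$ and $\langle\psi|$ are eigenvectors for the eigenvalue $t$ when $\psi(\xi_n)/\psi(-\xi_n)=t(h+\xi_n)/\mathsf A(h+\xi_n)$ for all $n$.

In the notation of [4], $\epsilon_n=2h_n-1$, and the state-independent weights have been absorbed into the bases.

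Call the parameters *separable* if (F2) applies, $E$ has simple zeros, and none of $V(\boldsymbol\xi)$, $[2\xi_n]$, $\mathsf A(h\pm\xi_n)$, $D(\mu_m)$ vanishes, where $\mu_m$ is defined below. The added conditions exclude only a null set of $\boldsymbol\xi$. Separable parameters are therefore dense.

### 2.3 The states

For $m\ge0$ define $\mu_m$ and $\bar\mu_m$ by
$$2\mu_m=(2m+1-N)\eta-\sum_ja_j,\qquad 2\bar\mu_m=(2m+1-N)\eta+\sum_ja_j .$$
For $Q(\lambda)=\prod_{k=1}^m[\lambda\pm q_k]$, define two separate states, and likewise their duals, by
$$|Q\rangle:\ \ \psi(x)=[x+\mu_m]\,Q(x-h),\qquad\qquad |\underline Q\rangle:\ \ \psi(x)=[x+\bar\mu_m]\,Q(x-h)/a(x).$$
These correspond to the two families of states in [1]. By interpolation with $m=2N-1$, every separate state is a multiple of some $|Q\rangle$.

The number of roots can always be increased. If $Q^+=Q\cdot[\lambda\pm(\mu_{m+1}-h)]$, then $\psi$ is multiplied by the even function $[x\pm\mu_{m+1}]$. Hence
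$$|Q^+\rangle=(-1)^ND(\mu_{m+1})\,|Q\rangle.\tag{8}$$

## 3. Results

Removable singularities in the roots are understood by continuity.

### 3.1 Two arbitrary separate states

Let $\mathbf z\in\mathbb C^L$ with $s=L-N\ge0$. Let $G$ have type $(2,(s+1)\eta)$ and only simple poles. For generic $c$, put
$$y_i=c-i\eta,\qquad G_*(x)=G(x)\frac{[x+c-s\eta]}{[x+c]}.$$
Let $\zeta$ run over the poles of $G_*$ modulo $\Lambda$, and let $r_\zeta$ be the residues. Define
$$\mathcal M_{\mathbf z}[G]=\frac{(-1)^{LN}}{V(\mathbf z)}\prod_{i=1}^s\frac{[c+y_i]}{G(y_i)}\;\det_{1\le j,k\le L}M_j(z_k),$$
$$M_j(z)=\sum_\epsilon\frac{G(\epsilon z-h)D(\epsilon z+h)}{[2\epsilon z]}\,e_j(\epsilon z-h)+\Delta(z)\sum_\zeta\frac{r_\zeta\,e_j(\zeta)}{[\zeta+h\pm z]\,D(\zeta)}\prod_{i=1}^s\frac{[z\pm(y_i+h)]}{[\zeta\pm y_i]}.\tag{9}$$
The inhomogeneities enter only through the function $D$.

**Theorem 1.** Let the parameters be separable. Let $P$ and $Q$ have $m'$ and $m$ arbitrary roots, and let $\mathbf z$ list all $L=m+m'$ of them. Let $\zeta_1,\zeta_2$ be generic.

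(a) If $L\ge N$, then
$$\langle P|Q\rangle=D(\zeta_1)D(\zeta_2)\;\mathcal M_{\mathbf z}\!\left[\frac{a(x)[x+\mu_m][x+\mu_{m'}]}{[x\pm\zeta_1][x\pm\zeta_2]}\right].$$
The case $L<N$ reduces to this one by (8). The product $\langle\underline P|\underline Q\rangle$ is obtained by replacing each $a_j$ by $-a_j$ and dividing by $\prod_na(\xi_n)a(-\xi_n)$.

(b) If $L<N$, then $\langle\underline P|Q\rangle=0$. If $L\ge N$, then
$$\langle\underline P|Q\rangle=\frac{(-1)^N}{D(c)}\;\mathcal M_{\mathbf z}\big[\,[x+\mu_m][x+\bar\mu_{m'}][x\pm c]\,\big].$$

The first term of (9) is the elliptic analogue of the matrix in [1, Theorem 4.1]. The second term has rank at most three in (a), and is absent in (b).

### 3.2 The spectrum

From now on put
$$\mu=\mu_N,\qquad \nu=\mu-h,\qquad \nu'=\mu+h,\qquad w(x)=a(x)\frac{[\mu+x]}{[\mu-x]},$$
$$A_m(\lambda)=\mathsf A(\lambda)\frac{[\mu_m+\lambda-h]}{[\mu_m-\lambda+h]},\qquad A=A_N.$$
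For $R\in\Theta_N$ define
$$\mathcal BR(\lambda)=A(\lambda)R(\lambda-\eta)+A(-\lambda)R(\lambda+\eta)+\frac{a(\mu)R(\nu)}{D(\mu)}\,\frac{E(\lambda)}{[\lambda\pm\nu']}.\tag{10}$$
Our T–Q equation is $tQ=\mathcal BQ$.

For $Q=\prod_{k=1}^N[\lambda\pm q_k]$ put
$$Y_k(\lambda)=\sum_\epsilon\frac{w(\epsilon\lambda-h)\,Q_k(\epsilon\lambda-\eta)}{[2\epsilon\lambda]\,D(\epsilon\lambda-h)}+\frac{a(\mu)Q_k(\nu)}{[\eta]D(\mu)}\,\frac{[\lambda\pm\nu]}{[\lambda\pm\nu']},\qquad \mathcal Y_k(\mathbf q)=Y_k(q_k).\tag{11}$$
The *Bethe equations* are $\mathcal Y_1=\dots=\mathcal Y_N=0$. Call $Q$ *regular* if $V(\mathbf q)\prod_k[2q_k]E(q_k)\neq0$.

Call the parameters *nonresonant* if $[\eta]\ne0$ and
$$a(\mu_k)\,D(\mu_k)\,[2\mu_k]\,[2\mu_k+\eta]\neq0\qquad(0\le k\le N+1).$$
At $\boldsymbol\xi=0$, the latter condition holds whenever no sum $\pm a_1\pm\dots\pm a_6$ lies in $\Lambda+\mathbb Z\eta$.

**Theorem 2.** Let $\boldsymbol\xi$ be arbitrary, possibly zero, with $D(\mu)\neq0$.

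(a) Every eigenvalue $t$ satisfies $tQ=\mathcal BQ$ for some nonzero $Q\in\Theta_N$.

(b) For nonresonant parameters, $Q$ is unique up to a scalar, and $Q(\nu)\neq0$.

(c) For nonresonant parameters, every regular solution of the Bethe equations gives an eigenvalue $t=\mathcal BQ/Q$.

### 3.3 Slavnov and Gaudin formulas

Define
$$\mathcal I(\mathbf q)=\frac{\mathcal A_{\mathbf q}\big[\,[x+h\pm\mu]\,D(x-h)\,\big]}{[\eta]^ND(\mu)}.$$
This is a root-labelled form of the Tsuchiya–Filali determinant [11]; see (20).

**Theorem 3.** Let $P$ and $Q$ have roots $\mathbf p,\mathbf q\in\mathbb C^N$.

(a) For separable parameters and arbitrary roots,
$$\mathcal I(\mathbf q)\,\langle Q|P\rangle=(-1)^N\varsigma_ND(\mu)\,\frac{\prod_k\Delta(p_k)\Delta(q_k)}{V(\mathbf p)V(\mathbf q)}\,\det\left[\frac{Y_k(p_j)-Y_k(q_k)}{[p_j\pm q_k]}\right].\tag{12}$$

(b) Let the parameters be nonresonant, with $\boldsymbol\xi$ arbitrary, and let $Q$ be a regular solution of the Bethe equations. Then $\mathcal I(\mathbf q)\neq0$.

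(c) If in (b) the parameters are also separable, then $|Q\rangle$ and $\langle Q|$ are nonzero eigenvectors. With $t=\mathcal BQ/Q$,
$$\langle Q|P\rangle=\frac{\varsigma_ND(\mu)}{[\eta]^N\,\mathcal I(\mathbf q)}\prod_k\frac{\Delta(q_k)\,Q(p_k)}{[2q_k][2p_k\pm\eta]}\;\frac{\det[\partial t(p_j)/\partial q_k]}{V(\mathbf p)V(\mathbf q)},\tag{13}$$
$$\langle Q|Q\rangle=\frac{(-1)^N\varsigma_ND(\mu)}{\mathcal I(\mathbf q)\,V(\mathbf q)^2}\prod_k\frac{\Delta(q_k)^2}{[2q_k]}\;\det\left[\frac{\partial\mathcal Y_j}{\partial q_k}\right].\tag{14}$$

### 3.4 The homogeneous chain

**Theorem 4.** Fix $N$ and $\omega$, and take $\boldsymbol\xi=0$. For all nonresonant $(\eta,a_1,\dots,a_6)$ outside a proper analytic subset, the following holds.

(a) The transfer matrix has $2^N$ distinct eigenvalues. They correspond bijectively to the regular solutions $Q$ of the Bethe equations, taken up to scalars. Each solution has $\det[\partial\mathcal Y_j/\partial q_k]\neq0$.

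(b) The bases in (F2) can be chosen so that all the states of §2.3 extend holomorphically to a neighbourhood of this point in the space of all parameters. At $\boldsymbol\xi=0$ the $2^N$ on-shell states form an eigenbasis. The formulas of Theorems 1 and 3 hold there with $D(x)=[x]^{2N}$, wherever their right-hand sides are defined.

## 4. Proof of Theorem 1

Put
$$\Pi(x,z)=[x+h\pm z][x-h\pm z]=\Pi(z,x),\qquad \mathcal K_g(x,z)=\sum_\epsilon\frac{g(\epsilon x)}{[2\epsilon x][\epsilon x+h\pm z]}.$$

**Lemma 1.** For $\mathbf x,\mathbf z\in\mathbb C^n$ and $Z=\prod_k[\lambda\pm z_k]$,
$$\mathcal A_{\mathbf x}[g(x)Z(x-h)]=\frac{\prod_{j,k}\Pi(x_j,z_k)}{\varsigma_nV(\mathbf x)V(\mathbf z)}\,\det[\mathcal K_g(x_j,z_k)].$$

*Proof.* By (1), $\varsigma_nV(\mathbf z)V(\boldsymbol\epsilon\mathbf x+h)=\det[Z_k(\epsilon_jx_j+h)]$. Insert this in (4) and sum over the signs row by row. Then factor $Z(x_j+h)Z(x_j-h)$ out of row $j$. ∎

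**Proposition 1.** For $G$ and $\mathbf z$ as in §3.1, we have $\mathcal A_{\boldsymbol\xi}[G(x)Z(x-h)]=\mathcal M_{\mathbf z}[G]$.

*Proof.* We may take $\boldsymbol\xi$ and $\mathbf z$ generic.

*Step 1: adding points.* For any function $g$,
$$\mathcal A_{(\mathbf x,y)}\big[g(x)[x+y]\big]=g(y)\,\mathcal A_{\mathbf x}\big[g(x)[x+y+\eta]\big].$$
Indeed, in (4) only the sign $+$ contributes at the point $y$, and the ratio of the $V$'s acquires the factor $\prod_k[\epsilon_kx_k+y+\eta]/[\epsilon_kx_k+y]$.

Now let $\mathbf x=(\boldsymbol\xi,y_1,\dots,y_s)\in\mathbb C^L$. Applying this identity $s$ times gives
$$\mathcal A_{\mathbf x}[G_*(x)Z(x-h)]=\prod_{i=1}^s\frac{G(y_i)Z(y_i-h)}{[c+y_i]}\;\mathcal A_{\boldsymbol\xi}[G(x)Z(x-h)].\tag{15}$$

*Step 2: residues.* Put $W(x)=\prod_{n=1}^L[x\pm x_n]=D(x)\prod_i[x\pm y_i]$. Since $G_*$ has type $(2,\eta)$ and $e_j\in\Theta_{L-1}$, the function
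$$\frac{G_*(x)\,e_j(x)}{[x+h\pm z]\,W(x)}$$
is elliptic. Its residues sum to zero, so
$$-\sum_{n=1}^L\mathcal K_{G_*}(x_n,z)\frac{e_j(x_n)}{W_n(x_n)}=\sum_\epsilon\frac{G_*(\epsilon z-h)\,e_j(\epsilon z-h)}{[2\epsilon z]\,W(\epsilon z-h)}+\sum_\zeta\frac{r_\zeta\,e_j(\zeta)}{[\zeta+h\pm z]\,W(\zeta)}.\tag{16}$$

Let $U(z)=\prod_i[z\pm(y_i-h)]$. Comparing factors gives
$$G_*(z-h)W(z+h)=U(z)\,G(z-h)D(z+h),$$
$$W(z+h)W(z-h)=U(z)\,\Delta(z)\prod_i[z\pm(y_i+h)].$$
Hence the right side of (16), multiplied by $W(z+h)W(z-h)=\prod_n\Pi(x_n,z)$, equals $U(z)M_j(z)$.

*Step 3: determinants.* By (1), $\det[e_j(x_n)/W_n(x_n)]=1/(\varsigma_LV(\mathbf x))$. So Lemma 1 and (16) give
$$\mathcal A_{\mathbf x}[G_*(x)Z(x-h)]=\frac{(-1)^L}{V(\mathbf z)}\prod_kU(z_k)\,\det[M_j(z_k)].$$
Finally, $\prod_kU(z_k)=(-1)^{sL}\prod_iZ(y_i-h)$ and $(-1)^{L+sL}=(-1)^{LN}$. Comparison with (15) finishes the proof. ∎

*Proof of Theorem 1.* By (4), an even factor $\varphi$ of $f$ comes out of $\mathcal A_{\boldsymbol\xi}[f]$ as $\prod_n\varphi(\xi_n)$. Moreover,
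$$\sum_ja_j+\mu_m+\mu_{m'}=\mu_m+\bar\mu_{m'}=(L-N+1)\eta.$$
So both functions $G$ in the theorem have type $(2,(s+1)\eta)$. The formulas for $L\ge N$ now follow from (7) and Proposition 1, with $Z=PQ$. For $\langle\underline P|\underline Q\rangle$, write $1/a(x)=a(-x)/(a(x)a(-x))$.

It remains to prove the vanishing in (b). Let $n=N-1-L\ge0$. Then $\langle\underline P|Q\rangle=\mathcal A_{\boldsymbol\xi}[f]$, where
$$f(x)=[x+\mu_m][x-\mu_m-n\eta]\,Z(x-h).$$
Take $\vartheta=Z\prod_{i=1}^n[\lambda\pm(\mu_m+i\eta-h)]\in\Theta_{N-1}$. The function
$$f(x)\vartheta(x+h)=Z(x-h)Z(x+h)\prod_{i=0}^n[x\pm(\mu_m+i\eta)]$$
is even. So the coefficient vector of $\vartheta$ lies in the kernel of the matrix in (4). ∎

## 5. Proof of Theorem 2

**Lemma 2.** Where $D(\mu)\neq0$, $\mathcal B$ is a linear map $\Theta_N\to\Theta_{2N+3}$ depending holomorphically on the parameters.

*Proof.* We have
$$[\lambda\pm\nu']\,\mathcal BR(\lambda)=\frac{F(\lambda)-F(-\lambda)}{[2\lambda]}+\frac{a(\mu)R(\nu)}{D(\mu)}E(\lambda),$$
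where
$$F(\lambda)=-[2\lambda+\eta]\,a(\lambda-h)\,[\lambda+\nu][\lambda+\nu']\,D(\lambda+h)\,R(\lambda-\eta).$$
The function $F$ is entire. It has type $(2N+6,0)$, because $\sum a_j+2\mu=(N+1)\eta$. Hence $F(\lambda)-F(-\lambda)$ vanishes on $\frac12\Lambda$, and the right side lies in $\Theta_{2N+4}$.

The right side vanishes at $\lambda=\nu'$, since $F(-\nu')=0$ and $F(\nu')/[2\nu']=-a(\mu)R(\nu)E(\nu')/D(\mu)$. The case $[2\nu']=0$ follows by continuity. So the right side is divisible by $[\lambda\pm\nu']$ as a binary form. ∎

Let $Q_k^{(\lambda)}\in\Theta_N$ be $Q$ with the root $q_k$ replaced by $\lambda$. Directly from (10) and (11),
$$\big(\mathcal BQ_k^{(\lambda)}\big)(\lambda)=-[\eta]\,E(\lambda)\,Y_k(\lambda).\tag{17}$$
In particular, $\mathcal Y_k$ is holomorphic near a regular $\mathbf q$. For regular $Q$, the Bethe equations say exactly that $Q$ divides $\mathcal BQ$.

**Lemma 3.** For nonresonant parameters, no nonzero $R\in\Theta_N$ with $R(\nu)=0$ divides $\mathcal BR$.

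*Proof.* We show by induction on $k=0,\dots,N$ that there is no nonzero $R\in\Theta_k$ for which
$$\sum_\epsilon A_k(\epsilon\lambda)\frac{R(\epsilon\lambda-\eta)}{R(\lambda)}$$
is entire. The case $k=N$ proves the lemma.

Suppose such an $R$ exists. By nonresonance, $A_k(\lambda)$ has a pole at $\lambda=\mu_k+h$, while $A_k(-\lambda)$ is regular there. Hence $R(\mu_k-h)=0$. This is impossible for $k=0$.

For $k\geq1$, write $R=[\lambda\pm(\mu_k-h)]\widetilde R$ with $\widetilde R\in\Theta_{k-1}$. With $x=\lambda-h$,
$$\frac{[\mu_k+x]}{[\mu_k-x]}\cdot\frac{[x-h\pm(\mu_k-h)]}{[x+h\pm(\mu_k-h)]}=\frac{[\mu_{k-1}+x]}{[\mu_{k-1}-x]}.$$
So $A_k(\lambda)R(\lambda-\eta)/R(\lambda)=A_{k-1}(\lambda)\widetilde R(\lambda-\eta)/\widetilde R(\lambda)$. This contradicts the case $k-1$. ∎

*Proof of Theorem 2.* First let the parameters be separable and nonresonant. Up to sign and $\Lambda$, the $2N+4$ zeros of $E$ are the points $h+x$ with $x\in\{\pm\xi_n,0,\kappa\}$. The last two terms of (10) vanish at these points. The T–Q equation there reads
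$$t(x+h)\,Q(x+h)=A(x+h)\,Q(x-h).\tag{18}$$
By (3), and because $2N\eta-2\mu=\sum a_j+(N-1)\eta$, the values (5) satisfy (18) at $x=0,\kappa$ for every $Q\in\Theta_N$.

(a) Let $t$ be an eigenvalue. The $N$ linear equations (18) at $x=\xi_n$ have a nonzero solution $Q$, since $\dim\Theta_N=N+1$. By (6), the equations at $x=-\xi_n$ then hold too. So $tQ-\mathcal BQ\in\Theta_{2N+3}$ has $2N+4$ distinct roots, and it vanishes.

For general parameters, approximate by separable nonresonant ones. Every eigenvalue of the limit is a limit of eigenvalues along a subsequence: triangularise the commuting families by unitary matrices and use compactness. Passing to a further subsequence, the corresponding $Q$'s converge in $\mathbb P(\Theta_N)$. Lemma 2 gives $tQ=\mathcal BQ$ in the limit.

(b) By Lemma 3, the functional $Q\mapsto Q(\nu)$ is injective on the space of solutions of $tQ=\mathcal BQ$.

(c) Let $Q$ be a regular solution, so that $t=\mathcal BQ/Q\in\Theta_{N+3}$. For separable parameters, (18) holds with $Q(x+h)\neq0$. This gives (5) and (6), so $t$ is an eigenvalue.

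For general nonresonant parameters, consider the set of $Q\in\mathbb P(\Theta_N)$ that divide $\mathcal BQ$. It is a projective variety, and by Lemma 3 it misses a hyperplane. Hence it is finite, and our solution is an isolated zero of $(\mathcal Y_1,\dots,\mathcal Y_N)$. By Rouché's theorem in several variables, this zero persists at nearby separable parameters, where it is still regular. So $t$ is a limit of eigenvalues, and hence an eigenvalue. ∎

## 6. Proof of Theorem 3

**(a)** We may take all variables generic. Since $a(x)[x+\mu]^2=w(x)[\mu\pm x]$, formula (7) and Lemma 1 give
$$\langle Q|P\rangle=D(\mu)\,\frac{\prod_j\Delta(p_j)}{\varsigma_NV(\boldsymbol\xi)V(\mathbf p)}\det[\mathcal K_g(\xi_n,p_j)],\qquad g(x)=w(x)Q(x-h).\tag{19}$$
For $g_0(x)=[x+h\pm\mu]$, identity (2) gives $\mathcal K_{g_0}(q,\xi)=[\eta][\mu\pm\xi]/\Pi(q,\xi)$. So, by Lemma 1 again,
$$\mathcal I(\mathbf q)=\frac{\prod_k\Delta(q_k)}{\varsigma_NV(\boldsymbol\xi)V(\mathbf q)}\det\left[\frac1{\Pi(\xi_n,q_k)}\right].\tag{20}$$

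The function $w$ has type $(3,(N+1)\eta)$. Therefore
$$\frac{w(x)\,Q_k(x-h)}{D(x)\,[x+h\pm p]\,[x+h\pm q_k]}$$
is elliptic. Let $H_k(\lambda)$ denote the sum over $\epsilon$ in (11). The residues are as follows.

* The poles $x=\pm\xi_n$ contribute $\displaystyle\sum_n\frac{\mathcal K_g(\xi_n,p)}{D_n(\xi_n)\,\Pi(\xi_n,q_k)}$.
* The poles $x=\pm p-h$ and $x=\pm q_k-h$ contribute $\displaystyle\frac{H_k(p)-H_k(q_k)}{[p\pm q_k]}$.
* The pole $x=\mu$ contributes $\displaystyle-\frac{a(\mu)[2\mu]\,Q_k(\nu)}{D(\mu)[p\pm\nu'][q_k\pm\nu']}$.

By (2) and $[\nu\pm\nu']=-[2\mu][\eta]$, the third contribution is the corresponding divided difference of the last term of $Y_k$. Hence
$$\sum_n\frac{\mathcal K_g(\xi_n,p_j)}{D_n(\xi_n)\,\Pi(\xi_n,q_k)}=-\frac{Y_k(p_j)-Y_k(q_k)}{[p_j\pm q_k]}.$$
Take determinants and use $\prod_nD_n(\xi_n)=\varsigma_NV(\boldsymbol\xi)^2$. Together with (19) and (20), this gives (12).

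**(b)** Put $\Pi_k(x)=\prod_{l\ne k}\Pi(x,q_l)\in\Theta_{2N-2}$. By (20),
$$\varsigma_NV(\mathbf q)\,\mathcal I(\mathbf q)=\det[\Pi_k(\xi_n)]/V(\boldsymbol\xi).$$
The right side equals the determinant of the coefficients of the $2N-1$ forms
$$\Pi_1,\dots,\Pi_N,\ De_1,\dots,De_{N-1},$$
where the $e_j$ are the basis of $\Theta_{N-2}$. To see this, evaluate these forms at $\xi_1,\dots,\xi_N$ and at $N-1$ further points; the resulting matrix is block triangular. By continuity, this coefficient determinant equals $\varsigma_NV(\mathbf q)\mathcal I(\mathbf q)$ for every $\boldsymbol\xi$.

Suppose $\mathcal I(\mathbf q)=0$. Then $\sum_kc_k\Pi_k=DS$ for some $(c_k)\neq0$ and $S\in\Theta_{N-2}$, with $S=0$ if $N=1$. By Lemma 3, $Q(\nu)\neq0$, so we may define
$$R(\lambda)=[\lambda\pm\nu]\sum_k\frac{c_k\,Q_k(\lambda)}{[\nu\pm q_k]}\in\Theta_N.$$
Then $R\neq0$ and $R(\nu)=0$. By (2),
$$R(x+h)Q(x-h)-R(x-h)Q(x+h)=[2x][\eta]\,D(x)S(x).$$
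Put $t=\mathcal BQ/Q$. Substituting the last identity into $R\,\mathcal BQ-Q\,\mathcal BR$ gives
$$Q\,(tR-\mathcal BR)=E(\lambda)\left\{[\eta]\sum_\epsilon\frac{(wS)(\epsilon\lambda-h)}{[2\epsilon\lambda]}+\frac{a(\mu)Q(\nu)R(\lambda)}{D(\mu)[\lambda\pm\nu']}\right\}.$$
As in Lemma 2, the braces become entire after multiplication by $[\lambda\pm\nu']$. By regularity and nonresonance, $E$ has no zero in common with $[\lambda\pm\nu']Q$. So $E\in\Theta_{2N+4}$ divides $tR-\mathcal BR\in\Theta_{2N+3}$. This forces $tR=\mathcal BR$, contradicting Lemma 3.

**(c)** The function $\psi(x)=[x+\mu]Q(x-h)$ is nonzero at every $\pm\xi_n$. By (18), it satisfies the eigenvector condition of (F2).

Identity (2) gives
$$\partial_q\frac{[y\pm q]}{[\lambda\pm q]}=\frac{[2q][y\pm\lambda]}{[\lambda\pm q]^2}.$$
By the linearity of $\mathcal B$ and (17), it follows that
$$\frac{\partial t(\lambda)}{\partial q_k}=-\frac{[\eta][2q_k]E(\lambda)}{Q(\lambda)}\,\frac{Y_k(\lambda)}{[\lambda\pm q_k]}.\tag{21}$$
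Since $Y_k(q_k)=0$, (12) and (21) give (13).

For (14), let $\mathbf p\to\mathbf q$ in (12). It suffices to show that the $(j,k)$ entry tends to $[2q_k]^{-1}\partial\mathcal Y_j/\partial q_k$.

For $j=k$ this holds because the function $Y_k$ does not depend on $q_k$.

For $j\neq k$, differentiate $\mathcal BQ=tQ$ with respect to $q_k$ and let $\lambda\to q_j$. The term $t\,\partial_{q_k}Q$ tends to zero, because $t$ is entire on shell. Then (17) and (21) give $\partial\mathcal Y_j/\partial q_k=[2q_k]\,Y_k(q_j)/[q_j\pm q_k]$, as required. ∎

## 7. Proof of Theorem 4

Call a nonresonant point with $\boldsymbol\xi=0$ *good* if it has $2^N$ distinct eigenvalues and the Q-function of each is regular. We find good points in a limit where the Bethe equations can be solved.

**Lemma 4.** For small $\beta\neq0$, consider the system
$$(1+\beta x_k)\,X(x_k)+x_k^{2N+1}=0\quad(1\le k\le N),\qquad X(x)=\prod_{l=1}^N(x+x_l).\tag{22}$$
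Up to permutation, it has exactly $2^N$ solutions with distinct nonzero $x_k$.

*Proof.* Write $\bar f(x)=f(-x)$ and $b=1+\beta x$. For distinct $x_k$, (22) says that
$$bX+x^{2N+1}=\tau\bar X\tag{23}$$
for a polynomial $\tau$ of degree $N+1$ with leading coefficient $(-1)^N$.

Suppose $X(0)\ne0$. Then $\tau(0)=1$. Multiplying (23) by its reflection shows that $\tau\bar\tau\equiv b\bar b \pmod{x^{2N+1}}$. By parity and degree,
$$\tau\bar\tau=1-\beta^2x^2+(-1)^{N+1}x^{2N+2}.\tag{24}$$
Eliminating $\bar X$ between (23) and its reflection gives $(\tau\bar\tau-b\bar b)X=(\bar b-\tau)x^{2N+1}$. That is,
$$X=(-1)^N(\tau-\bar b)/x.\tag{25}$$
Conversely, let $\tau$ satisfy (24), with $\tau(0)=1$ and leading coefficient $(-1)^N$. Then (25) defines a monic polynomial of degree $N$, and substitution gives (23).

For small $\beta$, the right side of (24) has $N+1$ pairs of opposite simple roots. Choosing one root from each pair gives $2^{N+1}$ solutions $\tau$ with $\tau(0)=1$. Their leading coefficients are $\pm1$, and changing one choice changes the sign. So exactly $2^N$ of them are admissible.

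Each admissible $\tau$ is holomorphic in $\beta^2$. By (25), $\partial_\beta X=(-1)^N$ at $\beta=0$. Hence $X(0)\neq0$ for small $\beta\ne0$.

For the same reason, near each root of $X|_{\beta=0}$ the set $X=0$ is a graph $\beta=\varphi(x)$, with $\varphi$ holomorphic and nonconstant. Multiple roots of $X$ are critical points of $\varphi$, and these are isolated. So $X$ has simple roots for small $\beta\neq0$. ∎

**Step 1: good points exist.** Fix $\beta$ as in Lemma 4, and fix generic $a_4,a_5,a_6$. Put
$$\mu_*=-\tfrac12(a_4+a_5+a_6),\qquad C=[\mu_*]\prod_{j=4}^6\frac{[a_j+\mu_*]}{[a_j]},\qquad \gamma=2(-1)^{N-1}C\beta.$$
Let $\eta\to0^+$, with
$$\rho=\eta^{1+1/N},\qquad a_1=\gamma\eta,\qquad a_2=\eta,\qquad a_3=\rho/\beta,\qquad q_k=h+\rho x_k.$$
Each $\mu_k$ tends to $\mu_*$, so these parameters are nonresonant for small $\eta$.

We estimate the three terms of $\mathcal Y_k$ in (11), locally uniformly for $\mathbf x\in(\mathbb C^*)^N$.

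* In the term $\epsilon=+1$, we have $w(\rho x_k)\to1+\beta x_k$, and the denominator is asymptotic to $\eta(\rho x_k)^{2N}$. Also
$$Q_k(q_k-\eta)=(-\rho\eta)^{N-1}\Big(\prod_{l\neq k}(x_k+x_l)+o(1)\Big).$$
* In the term $\epsilon=-1$, we have $w(-\eta-\rho x_k)=O(\eta/\rho)$ and $Q_k(q_k+\eta)=O(\eta^{2N-2})$. The denominator has exact order $\eta^{2N+1}$. So this term is $O(\eta^{-2}\rho^{-1})$.
* The last term is asymptotic to $C\beta/(\gamma\eta^3\rho)$.

Since $\rho^N=\eta^{N+1}$, it follows that
$$2(-1)^{N-1}\eta^3\rho\;\mathcal Y_k\ \longrightarrow\ \frac{(1+\beta x_k)X(x_k)}{x_k^{2N+1}}+1 .$$
The $2^N$ solutions in Lemma 4 are isolated, so they persist for small $\eta$ by Rouché's theorem. The resulting Q-functions are regular and pairwise non-proportional, because the $x_k$ are distinct and nonzero and $\rho\ll\eta$. By Theorem 2(b) and (c), they give $2^N$ distinct eigenvalues. So these points are good.

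**Step 2: the other points form a proper analytic subset.** The nonresonant $(\eta,a_1,\dots,a_6)$ form a connected open subset $\mathcal P$ of $\mathbb C^7$. Having fewer than $2^N$ eigenvalues is an analytic condition: the characteristic polynomial of every $\mathcal T(\lambda)$ has zero discriminant.

Next consider the set of triples in $\mathcal P\times\mathbb P(\mathbb C^{2^N})\times\mathbb P(\Theta_N)$, consisting of parameters, a vector $\Psi$ and a non-regular $Q$, such that
$$Q(\lambda)\,\mathcal T(\lambda)\Psi=\mathcal BQ(\lambda)\,\Psi\quad\text{for all }\lambda.$$
Non-regularity means that the discriminant of the form $Q$, or its resultant with $[2\lambda]^2E$, vanishes. So this set is analytic. Its projection to $\mathcal P$ is analytic by Remmert's proper mapping theorem.

Thus the points that are not good form an analytic subset of $\mathcal P$. It is proper by Step 1. At good points, Theorem 2 gives the bijection in (a).

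**Step 3: the Gaudin determinants are nonzero.** At a good point, let $m_t\geq1$ be the multiplicity of the zero of $(\mathcal Y_1,\dots,\mathcal Y_N)$ belonging to the eigenvalue $t$. At nearby separable parameters these zeros split into $\sum_tm_t$ regular solutions, counted with multiplicity.

Each such solution has $\langle Q|Q\rangle\ne0$, because $\langle Q|$ and $|Q\rangle$ are nonzero eigenvectors for a simple eigenvalue. By (14), each is therefore a simple zero. By Theorem 2(b), they belong to distinct eigenvalues. Hence $\sum_tm_t\le2^N$, and every $m_t$ equals $1$. This completes (a).

**Step 4: the states extend.** Near a good point, the roots of each $Q_t$ are holomorphic in all parameters, by Step 3. Since the spectrum is simple, we can also choose a holomorphic eigenbasis $\Psi_t$, with dual basis $\Psi_t^*$.

Let $\mathcal C$ be an invertible operator commuting with $\mathcal T$. Replacing $|\boldsymbol\epsilon\rangle$ by $\mathcal C|\boldsymbol\epsilon\rangle$ and $\langle\boldsymbol\epsilon|$ by $\langle\boldsymbol\epsilon|\mathcal C^{-1}$ preserves (F2). At each nearby separable point, choose $\mathcal C$ so that $|Q_t\rangle=\Psi_t$ for all $t$. Then
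$$|P\rangle=\sum_t\frac{\langle Q_t|P\rangle}{\langle Q_t|Q_t\rangle}\,\Psi_t,\qquad \langle P|=\sum_t\langle P|Q_t\rangle\,\Psi_t^*,\tag{26}$$
and likewise for the underlined states.

Every scalar product in (26) has the form $\mathcal A_{\boldsymbol\xi}[f]$, with $f$ holomorphic near $0$. The determinant in (4) is then holomorphic and alternating in $\xi_1^2,\dots,\xi_N^2$, so it is divisible by $V(\boldsymbol\xi)$. Thus these scalar products are holomorphic at $\boldsymbol\xi=0$.

The denominators in (26) are nonzero there, by (14), Theorem 3(b) and Step 3. So the states extend holomorphically, and the formulas of Theorems 1 and 3 pass to the limit. ∎
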